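\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Shearing taut foliations in knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Roberts that every Dehn surgery on a nontrivial knot in $S^3$ with slope close enough to zero carries a taut foliation. The foliations are obtained from Gabai's foliation of the knot exterior by cutting and regluing, with no use of branched surfaces or contact structures.
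\end{abstract}

\maketitle

\section{Introduction}

A transversely oriented codimension one foliation of a 3-manifold is \emph{taut} when each of its leaves is crossed by a closed transversal. Such a foliation places strong restrictions on the manifold. A closed orientable 3-manifold other than $S^2\times S^1$ that carries one is irreducible and has infinite fundamental group (see \cite{C2}). It also carries tight contact structures and is not an L-space \cite{ET,OS,Bo,KR}. This paper concerns the construction of taut foliations on manifolds obtained by Dehn surgery.

Throughout, $k$ is a nontrivial knot in $S^3$, $M$ is its exterior, and $M(s)$ is the Dehn filling of $M$ with slope $s$. Gabai \cite{G1} constructed a taut foliation of $M$ that meets $\partial M$ in longitudes, and so extends over $M(0)$. Roberts \cite{R} realized all slopes near $0$ when $k$ is fibered, and Li and Roberts \cite{LR} did so in general. We give a new proof of their theorem.

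\begin{theorem}[Li--Roberts]\label{Tmain}
Let $M$ be the exterior of a nontrivial knot in $S^3$. There is an $\epsilon>0$ such that, for every rational $s\in(-\epsilon,\epsilon)$, some taut foliation of $M$ meets $\partial M$ transversely in circles of slope $s$. Capping these circles with meridian disks of the filling solid torus gives a taut foliation of $M(s)$.
\end{theorem}

Two earlier approaches are known to us, and both begin with Gabai's work. Li and Roberts rebuild his sutured manifold hierarchy, add product disks along carefully chosen disjoint arcs, and apply Li's theory of laminar branched surfaces \cite{L1,L2}. Massoni \cite[Theorem H and Corollary I]{M} approximates a foliation by a pair of contact structures, performs surgery on the pair, and recovers a foliation by his converse to the Eliashberg--Thurston theorem. His result is more general, since it applies to any knot transverse to a taut foliation without sphere leaves. Massoni and Zung \cite{MZ} develop this correspondence for manifolds with boundary.

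The only substantial result used here is the statement of Gabai's theorem, recalled as Theorem~\ref{Gabai}. We do not return to the hierarchy, and we never have to produce a foliation from an object of another kind.

Several ingredients of the argument have precedents. The plan of joining every leaf to a curve with attracting holonomy is that of Eliashberg and Thurston \cite{ET}, who use it to create and spread the contact condition. The reduction to finitely many compact leaves is a standard preliminary in that theory; compare \cite{Bo,KR}. Changing holonomy by cutting and regluing along transverse surfaces is a classical operation \cite{G2,C2}, and unwanted holonomy is also pushed toward annuli in the proof of Li's theorem \cite{L1}. What we add is the observation that these operations alone turn the boundary holonomy of Gabai's foliation into any small rotation. They give no estimate for $\epsilon$, and so say nothing about the conjecture in \cite{LR} that one may take $\epsilon=1$.

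The proof goes as follows. We arrange that Gabai's foliation has finitely many compact leaves, each containing a curve with attracting holonomy, and we cut $M$ open along thin transverse annuli through these curves. Every leaf then runs from $\partial M$ to one of the annuli. We write a small rotation as a product of homeomorphisms with small supports, and introduce each factor by shearing the foliation in a box that joins $\partial M$ to an annulus. This disturbs the foliation on one side of each annulus. The key point is that the disturbed holonomy is still a contraction, like $w\mapsto (w+s)/2$ in place of $w\mapsto w/2$. Any two contractions are conjugate, so the two sides can be glued back together.

\section{Shears and attracting annuli}

Our foliations are topological, transversely oriented, and transverse to the boundary. The leaves can always be made smooth by an isotopy \cite{C1}, and the usual definitions of tautness agree up to isotopy \cite{CKR}. We write $I=[0,1]$.

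\begin{definition}
Let $\F$ be a foliation of a 3-manifold $N$ and let $\Phi$ be a one-dimensional foliation of $N$. A \emph{box} for $\F$ is an embedded product $D\times J$ of a compact disk and a compact interval in which each \emph{plaque} $D\times\{t\}$ lies in a leaf of $\F$ and each $\{x\}\times J$ lies in a leaf of $\Phi$. We say that $\F$ is \emph{transverse} to $\Phi$ if every point has a box as a neighborhood. Arcs in leaves of $\Phi$, and surfaces made up of such arcs, are called \emph{vertical}.
\end{definition}

In particular $\partial N$ is vertical. Any compact disk in a leaf can be thickened vertically to an arbitrarily thin box.

\begin{definition}
A \emph{deformation} of $\F$ is a family of foliations $\F_s$ transverse to $\Phi$, defined for $s$ near $0$, such that $\F_0=\F$ and the plaques vary continuously with $s$. That is, near any point and in the coordinates of a box for $\F$, the plaque of $\F_s$ through $(x_0,t)$ is the graph of a function $x\mapsto P(x,t,s)$, where $P$ is continuous.
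\end{definition}

Covering a compact path or disk by finitely many such neighborhoods gives two standard facts. First, holonomy along a fixed path varies continuously with $s$, uniformly on compact subsets of its domain. Second, boxes persist. Precisely, let $D\times J$ be a box for $\F$, let $x_0\in D$, and let $J'\subset\Int J$ be a compact interval. For small $s$, the plaques of $\F_s$ through $\{x_0\}\times J'$ extend to graphs over all of $D$. These graphs form a box for $\F_s$ inside $D\times J$, which depends continuously on $s$.

\begin{definition}\label{Dshear}
Let $B=I\times I\times J$ be a box for $\F$, with coordinates $(x,y,t)$, that meets $\partial N$ exactly in the faces $x=0$ and $x=1$. Let $h$ be a homeomorphism of $J$ that is the identity near $\partial J$. To \emph{shear $\F$ in $B$ by $h$} is to replace the plaques of $B$ by the disks
\[
\bigl\{(x,\,y,\,(1-y)t+y\,h(t)) : x,y\in I\bigr\},\qquad t\in J.
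\]
\end{definition}

These disks foliate $B$. They agree with the old plaques near the top and bottom of $B$, and they induce the same foliation as the old plaques on the faces $y=0$ and $y=1$. The result is therefore a foliation of $N$ transverse to $\Phi$. On each of the two faces in $\partial N$, the holonomy in the direction of increasing $y$ has changed from the identity to $h$.

\begin{definition}
Let $A=(\R/\Z)\times[-1,1]$, with coordinates $(\theta,w)$, and call the arcs $\theta=\text{constant}$ its \emph{fibers}. Consider a foliation of $A$ by curves transverse to the fibers, and orient the leaves by increasing $\theta$. The foliation is \emph{attracting} if its leaves enter $A$ transversely along all of $\partial A$ and exactly one leaf is closed.
\end{definition}

\begin{lemma}\label{Lconj}
Let $\mathcal H$ and $\mathcal H'$ be attracting foliations of $A$ that agree near $\partial A$. Then some homeomorphism $G$ of $A$ carries $\mathcal H$ to $\mathcal H'$, maps each fiber to itself, and is the identity near $\partial A$.
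\end{lemma}

\begin{proof}
The first return map $\phi$ of $\mathcal H$ sends a fiber $F$ into its interior and has exactly one fixed point. So $\bigcap_{n\ge0}\phi^n(F)$ is that point, and every nonclosed leaf is a ray that starts on $\partial A$. For $p\in\partial A$ and $T\ge0$, let $\mathcal H(p,T)$ be the point reached along the ray from $p$ when $\theta$ has increased by $T$. In any fiber, each of the two half-open intervals between $\partial A$ and the closed leaf is parametrized monotonically by $T\in[0,\infty)$. The same holds for $\mathcal H'$.

Set $G(\mathcal H(p,T))=\mathcal H'(p,T)$, and let $G$ map the closed leaf to the closed leaf, preserving $\theta$. On each fiber $G$ is an increasing bijection, hence a homeomorphism. Since $G$ takes leaves to leaves, it has the form $(\theta,t)\mapsto(\theta,g(t))$ in local product coordinates for the two foliations. Thus $G$ is a homeomorphism of $A$. It is the identity where $T$ is small.
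\end{proof}

\section{Finite depth foliations}

A compact leaf has \emph{depth} $0$. Inductively, a noncompact leaf $\ell$ has depth at most $d$ if $\overline\ell\setminus\ell$ is a union of leaves of depth less than $d$. A foliation has \emph{finite depth} if the depths of all its leaves are defined and bounded. In a finite depth foliation of a compact manifold, the closure of every leaf contains a compact leaf.

\begin{theorem}[Gabai, Theorem 3.1 in \cite{G1}]\label{Gabai}
Let $S$ be a minimal genus Seifert surface for $k$. Then $M$ has a taut finite depth foliation that has $S$ as a leaf and restricts to a foliation of $\partial M$ by circles.
\end{theorem}

The leaves of this foliation are smooth and tangent to a continuous plane field. Hence it is transverse to the orbits $\Phi$ of a smooth vector field tangent to $\partial M$.

\begin{definition}
A foliation $\F$ of $M$, transverse to $\Phi$, is \emph{longitudinal} if
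\begin{enumerate}
\item $\F$ has finite depth and every compact leaf meets $\partial M$, and
\item $\F$ restricts to a foliation of $\partial M$ by longitudes, and some leaf $\mu\subset\partial M$ of $\Phi$ is a meridian that meets each of these longitudes once.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lexist}
$M$ has a longitudinal foliation.
\end{lemma}

\begin{proof}
Start with Gabai's foliation. A closed surface in $M$ separates, so by tautness it cannot be a leaf. The boundary circles are parallel to $\partial S$, so they are longitudes.

To obtain $\mu$, thicken $S$ to a product $S\times I$ of leaves. Define $\Phi$ in this product by the tracks of an isotopy of $S$ that rotates $\partial S$. A vertical arc in $\partial M$ that leaves $\partial S\times\{1\}$ arrives at $\partial S\times\{0\}$ after crossing each longitude outside the product once. A suitable amount of rotation closes it up. Each extra full turn adds a longitude to its homology class, so we can make it a meridian.
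\end{proof}

\subsection{The compact leaves}

Let $\F$ be longitudinal, and let $K\subset\mu$ be the set of points that lie on compact leaves. The last assertion below is a special case of a theorem of Haefliger \cite{H}.

\begin{lemma}\label{Lcompact}
Every leaf of $\F$ meets $\mu$. A leaf is compact if and only if it meets $\mu$ exactly once, and it is then a Seifert surface for $k$. The set $K$ is closed.
\end{lemma}

\begin{proof}
A compact leaf $L$ with $n\geq1$ boundary circles meets $\mu$ in $n$ points of the same sign. So $L$ is nonseparating, and some loop crosses it exactly once. Since $\mu$ generates $H_1(M)$, we get $n=1$. A noncompact leaf accumulates on a compact one, and so meets $\mu$ infinitely often. Finally, if two distinct points of $\mu$ lie on one leaf, the holonomy between them shows that nearby leaves also meet $\mu$ at least twice. Hence $\mu\setminus K$ is open.
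\end{proof}

Let $L$ be a compact leaf. Cut it along arcs into a disk, and thicken the disk inside a vertical bicollar of $L$. The gluing maps along the arcs, together with their inverses, give increasing maps $g_1,\dots,g_r$ that generate the holonomy of $L$. They are defined on a compact arc $J_L\subset\mu$ with $L\cap\mu$ in its interior.

If $t\in J_L$ is fixed by every $g_i$, then the plaque through $t$ closes up to a compact leaf. Conversely, by Lemma~\ref{Lcompact}, every point of $K\cap J_L$ is fixed by every $g_i$. It follows that the plaques between any two points of $K\cap J_L$ close up to a \emph{product region}: a submanifold $L\times I$ whose $I$-fibers are vertical and whose ends are leaves.

A loop in $L$ is \emph{attracting} on one side of $L$ if its holonomy moves every sufficiently nearby point on that side strictly toward $L$. The next lemma describes the familiar juncture class (see \cite{CC} and \cite[\S2.4]{BR}). We include a proof that needs no smoothness.

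\begin{lemma}\label{Ljuncture}
Suppose that $L\cap\mu$ is isolated in $K$ on one side. Then there is a nonzero homomorphism $u\colon H_1(L)\to\Z$ such that every loop $\gamma$ with $u(\gamma)>0$ is attracting on that side.
\end{lemma}

\begin{proof}
Identify a short arc of $J_L$ on that side with $[0,1]$, so that it meets $L$ at $0$ and contains no other point of $K$. Among the leaves that meet $(0,1)$, choose one, $\ell$, of least depth. Then $\overline\ell\setminus\ell$ misses $(0,1)$, so the countable set $E=\ell\cap(0,1)$ is closed in $(0,1)$. By Baire's theorem $E$ has an isolated point, and by holonomy along $\ell$ all its points are isolated.

No point of $(0,1)$ is fixed by all the $g_i$, so each point of $E$ is moved downward by some $g_i$. Hence $E$ has no least element, and its points near $0$ form a sequence $e_1>e_2>\cdots$ tending to $0$.

The holonomy $g$ of a loop $\gamma$ in $L$ preserves $E$ and its order near $0$. So there is an integer $u(\gamma)$ with $g(e_n)=e_{n+u(\gamma)}$ for all large $n$. This defines a homomorphism $u$. It is nonzero, because the $e_n$ are not fixed by all the $g_i$. If $u(\gamma)>0$, $n$ is large, and $e_{n+1}<t\le e_n$, then $g(t)\le g(e_n)\le e_{n+1}<t$.
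\end{proof}

\section{The construction}

\subsection{Modifying the finite depth foliation}

We first simplify the foliation near its compact leaves.

\begin{proposition}\label{Pprep}
$M$ has a longitudinal foliation with finitely many compact leaves, each of which contains a nonseparating simple closed curve that is attracting on both sides.
\end{proposition}

\begin{proof}
Fix a homeomorphism $\sigma$ of $I$ with $\sigma(t)>t$ for $0<t<1$. Given a Seifert surface $L$ and a nonzero homomorphism $v\colon H_1(L)\to\Z$, foliate $L\times I$ transversely to the $I$-fibers with holonomy $\gamma\mapsto\sigma^{v(\gamma)}$. Call this a \emph{spiral block}. Its interior leaves have depth one. Since $\partial L$ is null-homologous in $L$, the annulus $\partial L\times I$ is foliated by circles. Inside the block, a loop $\gamma$ is attracting at the top if $v(\gamma)>0$, and at the bottom if $v(\gamma)<0$. Because $k$ is nontrivial, $H_1(L)$ has rank at least two. In particular, spiral blocks exist.

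Take a longitudinal foliation from Lemma~\ref{Lexist}. Cover the compact set $K$ by finitely many of the arcs $J_L$, and let $K_0$ consist of the first and last points of $K$ in each of these arcs. A component of $\mu\setminus K_0$ that meets $K$ lies between two points of some $K\cap J_L$, so it corresponds to a product region. Refoliate each such region as a spiral block, keeping $\Phi$. The new foliation is longitudinal, and its compact leaves are the finitely many leaves through $K_0$.

Now let $L$ be one of these leaves. Lemma~\ref{Ljuncture} gives classes $u_-$ and $u_+$ for its lower and upper sides. Choose $v$ proportional to neither of them, cut along $L$, and insert a spiral block with class $v$ and vertical $I$-fibers. This replaces $L$ by two compact leaves. The two sides of the lower leaf have classes $u_-$ and $-v$, and the two sides of the upper leaf have classes $v$ and $u_+$.

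In each pair the two classes are linearly independent, so both are positive on some primitive element of $H_1(L)$. On a surface with one boundary component, every primitive class is represented by a nonseparating simple closed curve (cap off the boundary and apply \cite[Proposition 6.2]{FM}). This curve is attracting on both sides. Do the same for each leaf through $K_0$. The manifold is still $M$, and the foliation is still longitudinal.
\end{proof}

From now on $\F$ is the foliation given by Proposition~\ref{Pprep}. Denote its compact leaves by $L_1,\dots,L_m$ and the attracting curves by $\gamma_j\subset\Int L_j$, and put $t_j=L_j\cap\mu$. Orient $\mu$ by the transverse orientation, and orient the longitude $\lambda$ so that $p\mu+q\lambda$ has slope $p/q$.

The holonomy germ of $\gamma_j$ is a contraction, so it is topologically conjugate to $w\mapsto w/2$. Hence $\gamma_j$ is the core of a thin vertical annulus $A_j$ with coordinates $(\theta,w)$ in which the leaves are the curves $w=c\,2^{-\theta}$. This foliation of $A_j$ is attracting. Take the $A_j$ to be disjoint, contained in $\Int M$, and so thin that $A_j$ meets no compact leaf but $L_j$.

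Let $N$ be obtained from $M$ by deleting the circles $\partial A_j$ and cutting open along the annuli $\Int A_j$. Then $\partial N$ consists of $\partial M$ and two copies $A_j^+$, $A_j^-$ of each $\Int A_j$, and $N$ inherits $\F$ and $\Phi$. Nothing will be changed near $\partial A_j$, so we continue to regard a foliation of $A_j^\pm$ as a foliation of the compact annulus $A_j$.

\begin{lemma}\label{Lreach}
Every leaf of $\F$ in $N$ meets both $\mu$ and some $A_j^+$.
\end{lemma}

\begin{proof}
A leaf $\ell$ of $\F$ in $M$ meets $\mu$. Its closure contains some $L_j$, so it also meets $\Int A_j$. It remains to see that the annuli do not separate $\ell$. If $\ell=L_j$, they meet it in the nonseparating curve $\gamma_j$. Otherwise they meet it in a locally finite family of disjoint, properly embedded rays in $\Int\ell$. A path in $\ell$ meets only finitely many of these rays, and can be rerouted around their endpoints.
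\end{proof}

\subsection{Step 1: Shearing along bridges}

\begin{definition}
A \emph{bridge} is a box $B=I\times I\times J$ for $\F$ in $N$ such that
\begin{enumerate}
\item $B$ meets $\partial N$ exactly in the faces $x=0$ and $x=1$, the first lying in $\partial M$ and the second in some $A_j^+$, and
\item $B\cap\mu$ is the edge $x=y=0$, and on $\partial M$ the coordinate $y$ increases in the direction of $\lambda$.
\end{enumerate}
We identify $J$ with the arc $B\cap\mu$.
\end{definition}

Let $t\in\mu$. By Lemma~\ref{Lreach}, the leaf through $t$ contains an embedded band that joins a short boundary arc starting at $t$ to a short arc in some $A_j^+$. Thickening the band gives a bridge with $t\in\Int J$.

Choose disjoint bridges $B_1,\dots,B_m$ at $t_1,\dots,t_m$, so thin that $B_j$ meets no compact leaf but $L_j$. At every other point of $\mu$, choose a bridge that misses all the compact leaves. By compactness, finitely many of the latter, say $B_{m+1},\dots,B_n$, suffice for the interiors of the arcs $J_i=B_i\cap\mu$, $1\le i\le n$, to cover $\mu$. These further bridges may intersect each other, and the first $m$ bridges, in any way.

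The plaques of $B_j$, $j\le m$, carry the holonomy of $\gamma_j$ to a germ at $t_j\in\mu$. Identify $\mu$ with $\R/\Z$, preserving orientation, in such a way that each of these $m$ germs becomes
\begin{equation}\label{Elinear}
t_j+w\longmapsto t_j+w/2.
\end{equation}
Choose a smooth partition of unity $\rho_1,\dots,\rho_n$ on $\R/\Z$ with $\supp\rho_i\subset\Int J_i$. For small $s$, define homeomorphisms of $\R$, and hence of $\mu$, by
\[
f_0^s(t)=t,\qquad f_i^s(t)=t+s\bigl(\rho_1(t)+\dots+\rho_i(t)\bigr),\qquad h_i^s=(f_{i-1}^s)^{-1}\circ f_i^s .
\]
Then $f_n^s(t)=t+s$. The map $h_i^s$ depends continuously on $s$, is the identity when $s=0$, and fixes every point outside $\supp\rho_i$. For $j\le m$, the only arc $J_i$ containing $t_j$ is $J_j$, so $\rho_j=1$ near $t_j$. Hence
\begin{equation}\label{Etranslate}
h_j^s(t)=t+s\quad\text{for $t$ in a fixed neighborhood of $t_j$ and all small $s$.}
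\end{equation}

We say that a foliation of $\partial M$ has \emph{return map} $f\colon\R\to\R$ if it cuts $\partial M\setminus\mu$ into arcs that run from one side of $\mu$ to the other, and following these arcs in the direction of $\lambda$ gives $f$. Here $f$ is read in the infinite cyclic cover of $\partial M$ to which the longitudes lift. Thus $\F$ has return map $f_0^s$, the identity.

\begin{lemma}\label{Lshear}
There is a deformation $\G_s$ of $\F$ in $N$, equal to $\F$ outside $B_1\cup\dots\cup B_n$, such that for all small $s$:
\begin{enumerate}
\item every leaf of $\G_s$ meets $\partial M$;
\item the restriction of $\G_s$ to $\partial M$ has return map $t\mapsto t+s$;
\item the restriction of $\G_s$ to each $A_j^+$ is attracting.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct deformations $\G_s^i$, $0\le i\le n$, that satisfy (1) and have return map $f_i^s$. By Lemma~\ref{Lreach} we may start with $\G_s^0=\F$.

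Suppose that $\G_s^{i-1}$ has been constructed. Choose a compact arc $J_i'\subset\Int J_i$ with $\supp\rho_i$ in its interior. Since boxes persist, for small $s$ the plaques of $\G_s^{i-1}$ through $J_i'$ form a box $B_i^s\subset B_i$ over the whole square $I\times I$. Label these plaques by the points at which they meet $\mu$, and let $\G_s^i$ be the result of shearing $\G_s^{i-1}$ in $B_i^s$ by $h_i^s$. The box and the map depend continuously on $s$, and $h_i^0$ is the identity. So $\G_s^i$ is again a deformation of $\F$.

Every new plaque of $B_i^s$ meets $\partial M$, and the leaves that miss $B_i^s$ are unchanged. Thus (1) is preserved. A boundary leaf that leaves $\mu$ at $t\in J_i'$ crosses the face $x=0$ of $B_i^s$ at once. It then continues, until its return to $\mu$, along the old leaf that left $\mu$ at $h_i^s(t)$. The other arcs in $\partial M\setminus\mu$ are unchanged. So the new return map is $f_{i-1}^s\circ h_i^s=f_i^s$. This completes the induction, and $\G_s=\G_s^n$ satisfies (1) and (2).

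For (3), fix $j\le m$. The foliation of $A_j^+$ has not changed near $\partial A_j$, so we need only show that it has exactly one closed leaf. The bridges other than $B_j$ miss a neighborhood of $L_j$, and in that neighborhood only the $j$th shear has any effect. Since $B_1,\dots,B_m$ are disjoint, that shear was applied to the original plaques of $B_j$.

The curve $\gamma_j$ crosses the face $x=1$ of $B_j$ once. Let $F$ be the fiber of $A_j^+$ along which it enters this face, and let $\phi_s\colon F\to F$ be the first return map of $\G_s$ on $A_j^+$. Near $\gamma_j$, use the coordinate $w=t-t_j$ that $F$ inherits from $B_j$. By \eqref{Elinear} and \eqref{Etranslate}, there is an $\eta>0$ such that, for all small $s$,
\[
\phi_s(w)=(w\pm s)/2\qquad\text{when } |w|\le\eta .
\]
The sign is $+$ or $-$ according as $\gamma_j$ crosses the face with $y$ increasing or decreasing. So for small $s$ the map $\phi_s$ has exactly one fixed point in this interval, namely $w=\pm s$. The closure of the rest of $F$ is compact and contains no fixed point of $\phi_0$. Since $\phi_s\to\phi_0$ uniformly, it contains no fixed point of $\phi_s$ when $s$ is small.
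\end{proof}

\subsection{Step 2: Regluing the annuli}

Choose $\epsilon>0$ so that the conclusions of Lemma~\ref{Lshear} hold for $|s|<\epsilon$, and fix such an $s$. No bridge meets $A_j^-$, so $\G_s$ induces the original attracting foliation there. On $A_j^+$ it induces an attracting foliation that agrees with the original one near $\partial A_j$. Lemma~\ref{Lconj} gives a homeomorphism $G_j\colon A_j^+\to A_j^-$ that matches the two foliations, preserves each fiber, and is the identity near $\partial A_j$.

For each $j$, glue $A_j^+$ to $A_j^-$ by $G_j$ and restore $\partial A_j$. Linear interpolation along the fibers is an isotopy from $G_j$ to the identity that is fixed near $\partial A_j$. The glued manifold is therefore homeomorphic to $M$, by a homeomorphism that is the identity on $\partial M$.

Near a point of $\Int A_j$, we have joined two boxes along a vertical face, matching plaques with plaques and preserving the oriented vertical arcs. Near $\partial A_j$ nothing has changed. So $\G_s$ closes up to a transversely oriented foliation $\F_s$ of $M$.

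\subsection{The boundary foliations}

It remains to read off the slope and to check tautness.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $s=p/q\in(-\epsilon,\epsilon)$, in lowest terms with $q>0$. On $\partial M$ the foliation $\F_s$ agrees with $\G_s$, so its return map is $t\mapsto t+p/q$. Every boundary leaf therefore closes up after $q$ returns, having travelled $p$ times around the meridian. In other words, $\F_s$ meets $\partial M$ in circles of slope $s$.

Each leaf of $\F_s$ contains a leaf of $\G_s$. It therefore meets $\partial M$, and hence the closed transversal $\mu$. So $\F_s$ is taut.

The boundary circles are the fibers of a fibration of $\partial M$ over the circle. Attach $D^2\times S^1$, foliated by meridian disks, so that the disks cap off these fibers. This gives a transversely oriented foliation of $M(s)$. Every leaf contains one of the disks, and so is crossed by the core of the solid torus. Hence this foliation is taut as well.
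\end{proof}

\end{document}
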